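\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pr}{\Pi^\lambda}
\newcommand{\dbslash}{/\!\!/}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[A short proof of the decomposition theorem]{A short proof of the
decomposition theorem for Marsden-Weinstein reductions of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16G20; Secondary 53D20}

\begin{abstract}
We give a short proof of Crawley-Boevey's theorem expressing the
Marsden-Weinstein reductions for a quiver as products of symmetric
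products. The underlying decomposition of the dimension vector is obtained
from standard properties of the root system alone.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite quiver $Q$, possibly with loops, and an algebraically closed
field $K$ of characteristic zero. Write $I$ for the set of vertices and
$\overline{Q}$ for the double quiver, in which each arrow $a:t(a)\to h(a)$
of $Q$ is accompanied by an opposite arrow $a^*$. For $\alpha\in\N^I$ the
group $\GL(\alpha)=\prod_i\GL(\alpha_i,K)$ acts by change of basis on
\[
\Rep(\overline{Q},\alpha)=
\bigoplus_{a\in\overline{Q}}\Mat(\alpha_{h(a)}\times\alpha_{t(a)},K),
\]
with moment map
\[
\mu_\alpha(x)_i=
\sum_{\substack{a\in Q\\ h(a)=i}}x_ax_{a^*}
-\sum_{\substack{a\in Q\\ t(a)=i}}x_{a^*}x_a .
\]
Viewing $\lambda\in K^I$ as a tuple of scalar matrices, one forms the
\emph{Marsden-Weinstein reduction}
\[
N(\lambda,\alpha)=\mu_\alpha^{-1}(\lambda)\dbslash\GL(\alpha),
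\]
always taken with its reduced structure. Its points classify the semisimple
modules of dimension vector $\alpha$ over the deformed preprojective algebra
$\pr$ of \cite{CBH}, the quotient of $K\overline{Q}$ by the moment map
relations.

Put
\[
q(\alpha)=\sum_{i\in I}\alpha_i^2-\sum_{a\in Q}\alpha_{t(a)}\alpha_{h(a)},
\qquad p(\alpha)=1-q(\alpha).
\]
Let $R_\lambda^+$ consist of the positive roots $\alpha$ with
$\lambda\cdot\alpha=0$, and let $\N R_\lambda^+$ be the monoid which they
generate. Let $\Sigma_\lambda$ consist of those $\alpha\in R_\lambda^+$ for
which
\[
p(\alpha)>p(\beta^{(1)})+\dots+p(\beta^{(r)})
\]
for every expression $\alpha=\beta^{(1)}+\dots+\beta^{(r)}$ with $r\ge2$ and
all $\beta^{(t)}\in R_\lambda^+$. By \cite{CBmm} these are the dimension
vectors of the finite-dimensional simple $\pr$-modules.

In this paper a \emph{decomposition} of $\alpha$ always means an expression
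for $\alpha$ as a sum of elements of $\Sigma_\lambda$. Every element of
$\N R_\lambda^+$ has one, since an element of
$R_\lambda^+\setminus\Sigma_\lambda$ is a sum of smaller elements of
$R_\lambda^+$. One decomposition \emph{refines} another if its terms can be
divided into groups whose sums are the terms of the other. Writing $S^mX$
for the symmetric product $X^m/S_m$, we can state Crawley-Boevey's theorem
\cite[Theorem 1.1]{CBde} as follows.

\begin{thm}\label{t:main}
Each $\alpha\in\N R_\lambda^+$ has a decomposition which is refined by all
of its decompositions. If the distinct terms of this decomposition are
$\sigma^{(1)},\dots,\sigma^{(s)}$, occurring $m_1,\dots,m_s$ times, then
\[
N(\lambda,\alpha)\cong\prod_{t=1}^s S^{m_t}N(\lambda,\sigma^{(t)}).
\]
\end{thm}

The proof in \cite{CBde} moves $\alpha$ to the fundamental region and then
quotes a classification \cite[Theorem 8.1]{CBmm} of the vectors which
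remain. Its hardest case is that of an extended Dynkin quiver attached to
the rest of $Q$ by one arrow. This takes up all of Section~4 and much of
Section~5 of \cite{CBde}, and involves dominant weights, a further lemma
from \cite[\S8]{CBmm} and the gluing of modules. The theorem has since been
extended to nonzero stability parameters \cite{BS}, a multiplicative
analogue is studied in \cite{ST}, and the original argument is revisited in
\cite{CY} to obtain information about scheme structures. We know of no
simpler proof in the literature.

We keep the inductive outline of \cite{CBde}, but replace the classification
and the analysis of its cases by two short arguments. Both use the symmetric
bilinear form with $(\alpha,\alpha)=2q(\alpha)$. The first,
Lemma~\ref{l:group}, collects terms of a decomposition into copies of the
minimal imaginary root of an extended Dynkin subquiver. It rests on the fact
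that two elements of $\Sigma_\lambda$ with positive pairing are equal, and
it works whether or not the subquiver is attached to anything. The second,
Proposition~\ref{p:split}, describes the splittings $\alpha=\beta+\gamma$
with $(\beta,\gamma)\ge-1$ by looking at the componentwise minimum of
$\beta$ and $\gamma$.

As a result, the first assertion of the theorem is proved with no reference
to $\pr$. For the second we need four results which precede \cite{CBde} and
are also used there; they are listed in Section~\ref{s:prelim}.

Several ideas are borrowed. The use of trace functions in Lemma~\ref{l:sum}
and Theorem~\ref{t:sym} is a condensed form of
\cite[Lemmas 2.3 and 5.1, Theorem 3.4]{CBde}; the first of these is credited
there to A.~Maffei. Lemma~\ref{l:group} grew out of
\cite[Lemma 3.2]{CBde}. The identity in Lemma~\ref{l:kac} comes from Kac's
treatment of the fundamental region \cite{Kac1}, see also \cite{KR}.
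Removing the common part of two positive vectors is a familiar device in the
study of numerically connected curves on surfaces, a subject for which we
refer to \cite{Konno}.

\section{Preliminary results}\label{s:prelim}
We order $\Z^I$ componentwise, write $\epsilon_i$ for its standard basis,
and set $|\alpha|=\sum_i\alpha_i$. For $\J\subseteq I$, the vector
$\alpha_\J$ agrees with $\alpha$ on $\J$ and is zero elsewhere. The bilinear
form is
\[
(\alpha,\beta)=2\sum_{i\in I}\alpha_i\beta_i
-\sum_{a\in Q}\bigl(\alpha_{t(a)}\beta_{h(a)}+\alpha_{h(a)}\beta_{t(a)}\bigr).
\]
Thus $(\alpha,\alpha)$ is even, and $(\alpha,\beta)\le0$ when
$\alpha,\beta\in\N^I$ have disjoint supports. If $\alpha\in\N^I$ and
$(\alpha,\epsilon_i)>0$, then $i$ is loopfree. At a loopfree vertex the
reflection $s_i(\alpha)=\alpha-(\alpha,\epsilon_i)\epsilon_i$ preserves the
form, and we define $r_i(\lambda)\in K^I$ by
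$r_i(\lambda)\cdot\alpha=\lambda\cdot s_i(\alpha)$.

We use the following standard facts about roots, see \cite{Kac2,KR}. Every
root is positive or negative, has connected support, and has $q\le1$. The
reflection $s_i$ permutes the positive roots other than $\epsilon_i$. The
$\epsilon_i$ are roots, and so are the elements of the \emph{fundamental
region}, meaning the nonzero $\alpha\in\N^I$ with connected support and
$(\alpha,\epsilon_i)\le0$ for all $i$. By Kac's Theorem the positive roots
are the dimension vectors of the indecomposable representations of $Q$. In
particular the roots of a full subquiver are the roots of $Q$ supported
on it.

A connected quiver is extended Dynkin (a single loop is included) if and
only if some nonzero element of $\N^I$ is orthogonal to all the
$\epsilon_i$. In that case $q$ is positive semidefinite, it vanishes exactly
on the multiples of the minimal positive imaginary root $\delta$, and the
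roots are the nonzero vectors with $q\le1$.

\begin{lem}\label{l:reflect}
If $i$ is loopfree and $\lambda_i\neq0$, then $s_i$ maps $\Sigma_\lambda$
bijectively onto $\Sigma_{r_i(\lambda)}$.
\end{lem}

\begin{proof}
Neither $R_\lambda^+$ nor $R_{r_i(\lambda)}^+$ contains $\epsilon_i$, so
$s_i$ is a bijection between these sets. It is additive and preserves $p$.
\end{proof}

The next fact is known as a consequence of the formula for
$\dim\operatorname{Ext}^1$ between $\pr$-modules, see \cite[\S2.2]{CBK}.
Here is a direct proof.

\begin{lem}\label{l:equal}
If $\beta,\gamma\in\Sigma_\lambda$ and $(\beta,\gamma)>0$, then
$\beta=\gamma$.
\end{lem}

\begin{proof}
We use induction on $|\beta|$, for all $\lambda$ at once. Some vertex $i$
has $n=(\beta,\epsilon_i)>0$. If $\lambda_i\neq0$, then by
Lemma~\ref{l:reflect} the inductive hypothesis applies to $s_i(\beta)$ and
$s_i(\gamma)$.

If $\lambda_i=0$, then $\beta=\epsilon_i$. Otherwise $s_i(\beta)$ and
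$\epsilon_i$ would both lie in $R_\lambda^+$, and the equations
\[
\beta=s_i(\beta)+n\epsilon_i,\qquad p(\beta)=p(s_i(\beta))+n\,p(\epsilon_i)
\]
would exclude $\beta$ from $\Sigma_\lambda$. Hence $(\gamma,\epsilon_i)>0$,
and the same reasoning gives $\gamma=\epsilon_i$.
\end{proof}

For $u\in\pr$, let $\tr_u$ be the regular function on $N(\lambda,\alpha)$
whose value on a module is the trace of $u$. It is additive on direct sums.
We write $e_i\in\pr$ for the trivial path at $i$. The results which we quote
about $\pr$ are these.

\begin{itemize}
\item[(A)] The dimension vector of any finite-dimensional simple
$\pr$-module lies in $\Sigma_\lambda$ \cite[Theorem 1.2]{CBmm}.
\item[(B)] If $i$ is loopfree, $\lambda_i\neq0$ and
$\alpha\in\N R_\lambda^+$, then
$N(\lambda,\alpha)\cong N(r_i(\lambda),s_i(\alpha))$ \cite[Lemma 2.2]{CBmm}.
\item[(C)] The functions $\tr_u$ generate the algebra
$K[N(\lambda,\alpha)]$. This is the theorem of \cite{LBP} that traces of
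cycles generate the invariants of $\Rep(\overline{Q},\alpha)$, combined with
the linear reductivity of $\GL(\alpha)$.
\item[(D)] If $Q$ is extended Dynkin, $\lambda\cdot\delta=0$ and
$\delta_k=1$, then the homomorphism $e_k\pr e_k\to K[N(\lambda,\delta)]$,
$u\mapsto\tr_u$, is onto \cite[Corollary 8.11]{CBH}.
\end{itemize}

The deepest of these is (A), whose published proof does pass through
\cite[Theorem 8.1]{CBmm}; see also \cite{CBHu}. We use it only to know that
the simple summands of a semisimple module give a decomposition of its
dimension vector.

Since our varieties are affine and reduced, a surjective morphism $f$
between them is an isomorphism as soon as the map $f^*$ on coordinate rings
is also surjective.

\begin{lem}\label{l:sum}
Let $\beta,\gamma\in\N R_\lambda^+$, and suppose that every decomposition of
$\beta+\gamma$ consists of a decomposition of $\beta$ together with one of
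$\gamma$. If $N(\lambda,\beta)$ is a point, or if $\beta$ and $\gamma$ have
disjoint supports, then
\[
N(\lambda,\beta)\times N(\lambda,\gamma)\cong N(\lambda,\beta+\gamma).
\]
\end{lem}

\begin{proof}
Direct sum defines a morphism $f$ from left to right, which is surjective by
(A) and the hypothesis. We have
$f^*(\tr_u)=\tr_u\otimes1+1\otimes\tr_u$, so by (C) it is enough to find
each $\tr_u\otimes1$ in the image of $f^*$. If $N(\lambda,\beta)$ is a point,
this function is constant. If the supports are disjoint, it is
$f^*(\tr_{eu})$, where $e$ is the sum of the $e_i$ over the support
of~$\beta$.
\end{proof}

\section{Extended Dynkin subquivers and symmetric products}
In this section $\K\subseteq I$ is the vertex set of a full subquiver which
is extended Dynkin, and its minimal positive imaginary root $\delta$
satisfies $\lambda\cdot\delta=0$. Note that $\delta$ is orthogonal to every
vector supported in $\K$. Also $\delta\in\Sigma_\lambda$, because
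$p(\delta)=1$ while all smaller positive roots have $p=0$.

\begin{lem}\label{l:group}
Suppose that $(\alpha,\epsilon_i)\le0$ for all $i\in\K$ and that
$(\alpha,\delta)\ge-1$. Then in any decomposition of $\alpha$, the terms
supported in $\K$ can be divided into groups, each with sum $\delta$.
\end{lem}

\begin{proof}
Suppose that some term $\sigma$ is supported in $\K$. It is enough to find
one group of terms with sum $\delta$, for then we can remove it and repeat
the argument with $\alpha-\delta$, which satisfies the same hypotheses.

Since $q(\delta-\sigma)=q(\sigma)\le1$, the vector $\delta-\sigma$ is zero
or a root. It is not a negative root, since then
$\sigma=\delta+(\sigma-\delta)$ and $p(\sigma)=p(\sigma-\delta)$ would
contradict $\sigma\in\Sigma_\lambda$. Thus
$\delta-\sigma\in\N R_\lambda^+$. We may therefore choose a maximal nonempty
group of terms whose sum $\pi$ has $\rho=\delta-\pi\in\N R_\lambda^+$.

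Suppose that $\rho\neq0$. Then $0<\rho<\delta$, so $(\rho,\rho)\ge2$ and
$(\rho,\alpha)\ge(\delta,\alpha)\ge-1$. Hence
\[
(\rho,\alpha-\pi)=(\rho,\alpha)+(\rho,\rho)>0.
\]
Choose a decomposition of $\rho$. One of its terms has positive pairing with
a term of $\alpha$ outside the chosen group, and by Lemma~\ref{l:equal} the
two are equal. This term can be added to the group, contrary to maximality.
So $\pi=\delta$.
\end{proof}

\begin{thm}\label{t:sym}
If $\K=I$ and $m\ge1$, then every decomposition of $m\delta$ refines
$\delta+\dots+\delta$, and $S^mN(\lambda,\delta)\cong N(\lambda,m\delta)$.
\end{thm}

\begin{proof}
The first statement is Lemma~\ref{l:group} for $\alpha=m\delta$. Together
with (A), it shows that the morphism
$f:S^mN(\lambda,\delta)\to N(\lambda,m\delta)$ given by direct sum is
surjective.

Let $R=K[N(\lambda,\delta)]$. For $g\in R$, write $g_t\in R^{\otimes m}$ for
the function $g$ evaluated on the $t$th factor. By (D) we have $g=\tr_u$ for
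some $u$, so $g_1+\dots+g_m=f^*(\tr_u)$. Applying this to the powers of $g$,
we see that the image of $f^*$ contains all power sums in $g_1,\dots,g_m$.
By Newton's identities it contains $g_1\cdots g_m=g^{\otimes m}$. In
characteristic zero the tensors $g^{\otimes m}$ span
$(R^{\otimes m})^{S_m}$, so $f^*$ is surjective.
\end{proof}

\section{Splitting a vector in the fundamental region}\label{s:split}
In this section and the next, $Q$ is connected but not extended Dynkin, and
$\alpha$ is a vector with $\alpha_i>0$ and $(\alpha,\epsilon_i)\le0$ for all
$i\in I$. Our aim here is the following result, in which $\lambda$ plays no
part.

\begin{pro}\label{p:split}
Suppose that $\alpha=\beta+\gamma$ with $\beta,\gamma\in\N^I$ nonzero and
$(\beta,\gamma)\ge-1$. After interchanging $\beta$ and $\gamma$ if
necessary, the support $\K$ of $\beta$ is joined to $\J=I\setminus\K$ by
exactly one arrow, the ends $j\in\J$ and $k\in\K$ of this arrow satisfy
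$\alpha_j=\beta_k=1$, and either
\begin{itemize}
\item[(a)] $\beta=\alpha_\K$, or
\item[(b)] the full subquiver on $\K$ is extended Dynkin, and $\beta$ is its
minimal positive imaginary root $\delta$.
\end{itemize}
\end{pro}

\begin{exa}
Alternative (b) cannot be omitted. Take two vertices $j$ and $k$, joined by
an arrow and each carrying one loop, and let $\alpha=\epsilon_j+m\epsilon_k$
with $m\ge2$. Then $\beta=\epsilon_k$ has $(\beta,\alpha-\beta)=-1$, although
the supports of $\beta$ and $\alpha-\beta$ meet.
\end{exa}

The proof consists of repeated use of one inequality.

\begin{lem}\label{l:kac}
If $\eta\in\Z^I$ and $0<\eta<\alpha$, then $(\eta,\alpha-\eta)\le-1$.
\end{lem}

\begin{proof}
Set $c_i=\eta_i/\alpha_i\in[0,1]$. Then
\[
(\eta,\alpha-\eta)=\sum_{i\in I}c_i(1-c_i)\,\alpha_i\,(\alpha,\epsilon_i)
-\sum_{a\in Q}\alpha_{t(a)}\alpha_{h(a)}\bigl(c_{t(a)}-c_{h(a)}\bigr)^2,
\]
since on each side a vertex $i$ contributes $2\alpha_i^2c_i(1-c_i)$ and an
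arrow $i\to l$ contributes $-\alpha_i\alpha_l(c_i+c_l-2c_ic_l)$. Thus
$(\eta,\alpha-\eta)\le0$. If equality holds, then as $Q$ is connected the
$c_i$ have a common value, which is neither $0$ nor $1$. But then
$(\alpha,\epsilon_i)=0$ for all $i$, making $Q$ extended Dynkin.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
Lemma~\ref{l:kac} gives $(\beta,\gamma)=-1$. We claim that if the supports
of $\beta$ and $\gamma$ meet, then one of these vectors is orthogonal to
$\epsilon_i$ for every $i$ in its support.

Let $\nu\neq0$ be their componentwise minimum, and write $\beta=\nu+\beta'$
and $\gamma=\nu+\gamma'$. Then $2\nu\le\alpha$, and $(\beta',\gamma')\le0$
because $\beta'$ and $\gamma'$ have disjoint supports. Since
$(\beta,\gamma)=(\nu,\alpha-\nu)+(\beta',\gamma')$, the lemma applied to
$\nu$ gives
\[
(\nu,\alpha-\nu)=-1,\qquad(\beta',\gamma')=0.
\]
In particular the even number $(\nu,\nu)=(\nu,\alpha)+1$ is at most $0$.

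If $\nu_i>0$, the lemma applies to $\eta=2\nu-\epsilon_i$, and gives
\begin{align*}
-1\ge(\eta,\alpha-\eta)
&=4(\nu,\epsilon_i)-2-(\epsilon_i,\epsilon_i)-2(\nu,\nu)-(\alpha,\epsilon_i)\\
&\ge4(\nu,\epsilon_i)-4.
\end{align*}
Hence $(\nu,\epsilon_i)\le0$, and this is automatic when $\nu_i=0$. It
follows that no summand is positive in
\[
(\nu,\nu)+(\nu,\beta')+(\nu,\gamma')=(\nu,\alpha-\nu)=-1.
\]
The first summand is even, so it is zero, and so is one of the others, say
$(\nu,\beta')$. Now
\[
(\beta',\alpha-\beta')=2(\beta',\nu)+(\beta',\gamma')=0,
\]
and the lemma forces $\beta'=0$. Thus $\beta=\nu$. The claim follows, since
$(\nu,\nu)=0$ and $(\nu,\epsilon_i)\le0$ for all $i$.

We may therefore assume that either $\gamma_\K=0$, or
$(\beta,\epsilon_i)=0$ for all $i\in\K$. In both cases
$(\beta,\alpha_\J)=(\beta,\gamma)=-1$. An arrow joining $j\in\J$ and
$k\in\K$ contributes $-\alpha_j\beta_k\le-1$ to $(\beta,\alpha_\J)$, so
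there is exactly one such arrow, and $\alpha_j=\beta_k=1$. As $Q$ is
connected, the full subquiver on $\K$ must be connected too. In the first
case (a) holds. In the second this subquiver is extended Dynkin and $\beta$
is a multiple of $\delta$, so $\beta_k=1$ gives (b).
\end{proof}

\section{Cutting the quiver}
We retain the assumptions of Section~\ref{s:split} on $Q$ and $\alpha$.

\begin{pro}\label{p:cut}
If $\lambda\cdot\alpha=0$ and $\alpha\notin\Sigma_\lambda$, then $I$ has a
partition into nonempty sets $\J$ and $\K$ such that each term of each
decomposition of $\alpha$ is supported in $\J$ or in $\K$.
\end{pro}

\begin{proof}
Being in the fundamental region, $\alpha$ belongs to $R_\lambda^+$. Hence
$\alpha=\sum_{t=1}^r\beta^{(t)}$ with $r\ge2$, $\beta^{(t)}\in R_\lambda^+$
and $p(\alpha)\le\sum_tp(\beta^{(t)})$. This inequality says that
\[
\sum_{t=1}^r(\beta^{(t)},\alpha-\beta^{(t)})
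=2q(\alpha)-2\sum_{t=1}^rq(\beta^{(t)})\ge2-2r,
\]
so some summand on the left is at least $-1$. We thus have a splitting
$\alpha=\beta+\gamma$ as in Proposition~\ref{p:split}, with
$\lambda\cdot\beta=\lambda\cdot\gamma=0$. Take $\J$, $\K$, $j$ and $k$ from
that proposition.

Suppose that a decomposition of $\alpha$ has a term $\sigma$ whose support
meets both $\J$ and $\K$. Since roots have connected support and
$\alpha_j=1$, we have $\sigma_j=1$ and $\sigma_k\ge1$. All other terms
vanish at $j$, so each is supported in $\J$ or in $\K$. Thus
$\sigma_\K=\alpha_\K-\pi$, where $\pi$ is the sum of the terms supported in
$\K$. Also $(\sigma_\J,\sigma_\K)=-\sigma_k$, so
\begin{equation}\label{e:p}
p(\sigma)=p(\sigma_\J)+p(\sigma_\K)+\sigma_k-1.
\end{equation}

The vector $\sigma_\J$ is a root. Indeed, let $X$ be an indecomposable
representation of $Q$ of dimension vector $\sigma$. If its restriction to
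$\J$ were a direct sum of two nonzero representations, one of them would
vanish at $j$, and so would be a proper direct summand of $X$.

In case (a) we have $\lambda\cdot\sigma_\K=\lambda\cdot(\beta-\pi)=0$.
Moreover $\sigma_k=1$, so $\sigma_\K$ is a root by the argument just given.
Hence $\sigma_\J,\sigma_\K\in R_\lambda^+$, and \eqref{e:p} contradicts
$\sigma\in\Sigma_\lambda$.

In case (b) we have $\lambda\cdot\delta=0$ and
$(\alpha,\delta)=(\gamma,\beta)=-1$, so $\pi$ is a multiple of $\delta$ by
Lemma~\ref{l:group}. So is $\alpha_\K$: apply the same lemma, with $0$ in
place of $\lambda$, to the decomposition of $\alpha$ into the vectors
$\epsilon_i\in\Sigma_0$. Therefore $\sigma=\sigma_\J+n\delta$ with
$n=\sigma_k\ge1$, and $\sigma_\J\in R_\lambda^+$. Now \eqref{e:p} reads
$p(\sigma)=p(\sigma_\J)+n\,p(\delta)$, which again contradicts
$\sigma\in\Sigma_\lambda$.
\end{proof}

\section{Proof of the theorem}
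\begin{proof}[Proof of Theorem~\ref{t:main}]
We argue by induction on $|\alpha|$, allowing $Q$ and $\lambda$ to vary. If
$\alpha=0$ or $\alpha\in\Sigma_\lambda$, the decomposition with no terms or
one term will do, so we exclude these cases. Deleting the vertices at which
$\alpha$ vanishes changes neither its decompositions nor the varieties
involved, so we may assume that $\alpha_i>0$ for all $i$.

Suppose first that $(\alpha,\epsilon_i)>0$ for some vertex $i$, necessarily
loopfree. If $\lambda_i\neq0$, then by Lemma~\ref{l:reflect} the linear map
$s_i$ matches the decompositions of $\alpha$ with those of $s_i(\alpha)$ for
$r_i(\lambda)$, and it respects refinement. Since $|s_i(\alpha)|<|\alpha|$,
the theorem follows from the inductive hypothesis and (B), applied to
$\alpha$ and to each $\sigma^{(t)}$.

If instead $\lambda_i=0$, then $\epsilon_i\in\Sigma_\lambda$ and
$N(\lambda,\epsilon_i)$ is a point. Any decomposition of $\alpha$ has a term
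which pairs positively with $\epsilon_i$, and this term is $\epsilon_i$ by
Lemma~\ref{l:equal}. So $\alpha-\epsilon_i\in\N R_\lambda^+$, and the
required decomposition of $\alpha$ is obtained by adjoining $\epsilon_i$ to
that of $\alpha-\epsilon_i$. This does not alter the product in the theorem,
as a symmetric product of a point is a point, and
$N(\lambda,\alpha)\cong N(\lambda,\alpha-\epsilon_i)$ by Lemma~\ref{l:sum}.

Suppose now that $(\alpha,\epsilon_i)\le0$ for all $i$. If $Q$ is extended
Dynkin, then $q(\alpha)\le0$ gives $\alpha=m\delta$. As $K$ has
characteristic zero, $\lambda\cdot\delta=0$, and Theorem~\ref{t:sym}
applies.

Otherwise $I$ has a partition into nonempty sets $\J$ and $\K$ such that
each term of each decomposition of $\alpha$ is supported in one of them. For
connected $Q$ this is Proposition~\ref{p:cut}, and for disconnected $Q$ it
holds because roots have connected support. Thus $\alpha_\J$ and $\alpha_\K$
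lie in $\N R_\lambda^+$, and a decomposition of $\alpha$ is the same thing
as a decomposition of $\alpha_\J$ together with one of $\alpha_\K$. The two
decompositions supplied by the inductive hypothesis therefore combine to
give one which all others refine. They have no term in common, so the
product formula follows from the isomorphism
\[
N(\lambda,\alpha)\cong N(\lambda,\alpha_\J)\times N(\lambda,\alpha_\K)
\]
of Lemma~\ref{l:sum}.
\end{proof}

\end{document}
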